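\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{A Short Proof of a Condition for Weighted Cover Pebbling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pebbling move trades two pebbles on a vertex of a graph for one
pebble on a neighbor. A distribution of pebbles covers a weight
function $W$ if such moves can leave at least $W(v)$ pebbles on every
vertex $v$ at once. Vuong and Wyckoff found a sufficient condition for
a distribution to cover a positive weight function. We prove their
theorem in two paragraphs, by a single induction on the number of
pebbles. The Stacking Theorem, due to them and independently to
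Sj\"ostrand, is an immediate corollary.
\end{abstract}

\section{Introduction}

Place some pebbles on the vertices of a connected graph $G$, and allow
a player to take two pebbles off a vertex and put one on a neighboring
vertex. In the original game, proposed by Lagarias and Saks and studied
by Chung~\cite{chung}, the player tries to bring a pebble to one given
vertex. A survey of the subject can be found in~\cite{survey}.

In the weighted cover pebbling game of Crull et al.~\cite{crull}, each
vertex $v$ has a weight $W(v)$, and the player must finish with at
least $W(v)$ pebbles on every $v$. Crull et al.\ asked whether the
worst way to start is always with all the pebbles on one vertex. For
positive $W$ this was shown independently by Vuong and
Wyckoff~\cite{vw} and by Sj\"ostrand~\cite{sj}, and it is known as the
Stacking Theorem or the Cover Pebbling Theorem. Vuong and Wyckoff obtain
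it from a stronger result~\cite[Theorem~3.4]{vw}, in which a pebble
counts for more the farther it lies from the vertices with a surplus.
Their proof is an induction on the number of such vertices. It divides
the graph into regions, one around each of them, and treats a region by
a second induction. Sj\"ostrand's proof of the Stacking Theorem is the
simplest earlier one that we know. He pebbles repeatedly along a
shortest path from a surplus to a deficit, and records for each
individual pebble how many original pebbles went into it. He maintains
an upper bound on each of these numbers by summing a geometric series,
shows that the process stops, and then evaluates the bounds at the
vertex whose surplus lasted longest.

In this paper we give a simpler proof of the full theorem of Vuong and
Wyckoff. We use Sj\"ostrand's path, but only one step of his process,
and none of his bookkeeping. The point is that this step does not change
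the quantity that already appears in the statement of the theorem. So
the theorem, with the set of surplus vertices allowed to be enlarged,
serves as its own induction hypothesis. There is no need to divide the
graph, to tell pebbles apart or follow their histories, or to maintain
any auxiliary bound.

\section{Preliminaries}

We use the terminology of~\cite{vw}. Graphs are finite, and $d(v,S)$ is
the distance from a vertex $v$ to the nearest vertex of a nonempty
set $S$.

\begin{definition}
A \emph{distribution}, or \emph{weight function}, on $G$ is a function
$D$ from $V(G)$ to the nonnegative integers. It is \emph{positive} if it
is nowhere zero, and its \emph{size} is $|D|=\sum_v D(v)$. A
\emph{pebbling move} from $u$ to a neighbor $v$, legal when
$D(u)\geq 2$, lowers $D(u)$ by two and raises $D(v)$ by one.
\end{definition}

\begin{definition}
A distribution $D$ \emph{covers} a weight function $W$ if some sequence
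of legal moves, possibly empty, turns $D$ into a distribution that is at
least $W$ at every vertex. A \emph{distribution node} of $D$ relative to
$W$, or simply a \emph{node}, is a vertex $v$ with $D(v)>W(v)$.
\end{definition}

\begin{definition}
The \emph{standard value} of $D$ with respect to a nonempty set
$S\subseteq V(G)$ is
\[ V_S(D)=\sum_{v\in V(G)} D(v)\,2^{d(v,S)}. \]
For a single vertex $s$ we write $V_s$ in place of $V_{\{s\}}$.
\end{definition}

Enlarging a set cannot increase distances to it, which gives the only
preliminary fact that we need.

\begin{observation}\label{mono}
If $\emptyset\neq N\subseteq S$, then $V_S(D)\leq V_N(D)$.
\end{observation}

\section{Principal Result}

We state the theorem in the form that suits the induction. Its last
sentence, which is the case $S=N$ read contrapositively, is exactly
Theorem~3.4 of~\cite{vw}.

\begin{theorem}\label{main}
Let $W$ be a positive weight function on a connected graph $G$, let $D$
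be a distribution with set of nodes $N$, and let $S$ be a nonempty set
of vertices containing $N$. If $D$ does not cover $W$, then
\[ V_S(D)<V_s(W)\quad\text{for some } s\in S. \]
In particular, if $N\neq\emptyset$ and
$V_N(D)\geq\max_{s\in N}V_s(W)$, then $D$ covers $W$.
\end{theorem}

\begin{proof}
We induct on $|D|$. Since $D$ does not cover $W$, the set
$T=\{v: D(v)<W(v)\}$ is nonempty. If $N$ is empty, as it is when
$|D|=0$, then $V_S(D)<V_S(W)\leq V_s(W)$ for every $s\in S$.

Otherwise take a shortest path $v_0,\ldots,v_k$ from $N$ to $T$, and
make one move along each of its edges in turn. These moves are legal:
$v_0$ has at least $W(v_0)+1\geq2$ pebbles, and each inner vertex, being
outside $T$, has a pebble to go with the one it receives. The resulting
distribution $D'$ is smaller than $D$ and still does not cover $W$. Its
nodes lie in $N$, because the only vertex with a net gain is $v_k\in T$,
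which gains one pebble. As the path is shortest, $d(v_i,N)=i$, so each
move trades two pebbles worth $2^i$ in $V_N$ for one worth $2^{i+1}$.
Hence, by induction applied to $D'$ and the set $N$,
\[ V_S(D)\leq V_N(D)=V_N(D')<V_s(W) \]
for some $s\in N\subseteq S$.
\end{proof}

Note that the proof applies unchanged to strongly connected directed
graphs, which Sj\"ostrand also allows, if $d(v,S)$ is read as the
distance from $S$ to $v$.

\section{Corollaries}

For completeness we derive the consequences found in~\cite{vw}
and~\cite{sj}. The \emph{weighted cover pebbling number} $\Phi_W(G)$ is
the least $m$ for which all distributions of size $m$ cover $W$.

\begin{corollary}[Stacking Theorem]\label{stack}
For a positive weight function $W$ on a connected graph $G$,
\[ \Phi_W(G)=\max_{s\in V(G)}V_s(W). \]
Moreover, if $D$ has a node and does not cover $W$, then for some node
$s$, a stack of $|D|$ pebbles on $s$ does not cover $W$ either.
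\end{corollary}

\begin{proof}
For $S=V(G)$ we have $V_S(D)=|D|$, so by Theorem~\ref{main} every
distribution of size at least $\max_s V_s(W)$ covers $W$. On the other
hand, no move increases $V_s$, since the distances of adjacent vertices
from $s$ differ by at most one. A stack of $m$ pebbles on $s$ has value
$m$ with respect to $s$, so it does not cover $W$ when $m<V_s(W)$. This
proves the formula. For the last claim take $S=N$ in
Theorem~\ref{main}, which gives $|D|\leq V_N(D)<V_s(W)$ for some
node $s$.
\end{proof}

\begin{corollary}
Let $W_1$ and $W_2$ be positive weight functions on connected graphs $G$
and $H$, and put $W(g,h)=W_1(g)W_2(h)$ on the Cartesian product
$G\times H$. Then $\Phi_W(G\times H)=\Phi_{W_1}(G)\,\Phi_{W_2}(H)$.
\end{corollary}

\begin{proof}
Distance in the product is the sum of the distances in the factors, so
$V_{(g,h)}(W)=V_g(W_1)\,V_h(W_2)$. Maximize over $g$ and $h$ and apply
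Corollary~\ref{stack}.
\end{proof}

\section{Conjectures}

Vuong and Wyckoff ask whether $D$ must cover $W$ whenever
$V_S(D)\geq V_S(W)$ for all nonempty $S$. The triangle, with $W=(1,1,1)$
and $D=(2,2,0)$, shows that it need not. For $|S|=1,2,3$ we have
$V_S(W)=5,4,3$ and $V_S(D)\geq 6,4,4$, respectively. Yet any first move
leaves an empty vertex, and any second move leaves only two pebbles.
Here $V_N(D)=4$ and $V_s(W)=5$ for every $s$, so the threshold in
Theorem~\ref{main} cannot be lowered even when there are several nodes.

Our proof uses the positivity of $W$ only to make the moves legal. Some
such assumption is needed, as $W=(0,1,0)$ and $D=(1,0,1)$ on the path
with three vertices show. If a move takes $q\geq2$ pebbles off a vertex
instead of two, and $q^{d(v,S)}$ replaces $2^{d(v,S)}$, then the same
proof works provided that $W\geq q-1$ everywhere. We do not know whether
$W\geq1$ is enough when $q\geq3$.

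\section{Acknowledgements}

The theorem, the standard value, and Observation~\ref{mono} are due to
Vuong and Wyckoff. They also pebble along a shortest path, and check
that this preserves the value, in the case of a single
node~\cite[Lemma~3.2]{vw}. The choice of a shortest path among all those
from a surplus to a deficit is due to Sj\"ostrand~\cite{sj}. The
contribution of this paper is the induction that joins these two ideas
and makes the rest of both arguments unnecessary.

\end{document}
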